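\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\sff}{\mathscr{F}}
\newcommand{\sg}{\mathscr{G}}
\newcommand{\scc}{\mathscr{C}}
\newcommand{\skk}{\mathscr{K}}
\newcommand{\wa}{\mathrm{wa}}
\newcommand{\eet}{\mathrm{\acute{e}t}}
\newcommand{\LC}{\mathrm{LC}}
\newcommand{\LCc}{\mathrm{LC}_{\mathrm{c}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\supp}{supp}

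\title{$p$-adic \'etale cohomology of period domains: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Colmez, Dospinescu, Hauseux and Nizio{\l} which expresses the compactly supported $p$-torsion and $p$-adic \'etale cohomology of basic period domains in terms of generalized Steinberg representations. The original proof rests on a computation of extensions between these representations modulo $p$. We only need the absence of homomorphisms between them: Tate twists split the cohomology up to a denominator, and a denominator that could not be removed would produce such a homomorphism. The argument works for every prime, so it also removes the hypothesis $p\neq 2$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a prime $p$. The period domains of Rapoport and Zink \cite{RZ} are the open subspaces of $p$-adic flag varieties which parametrize weakly admissible filtrations on an isocrystal. Their $\ell$-torsion \'etale cohomology, $\ell\neq p$, was determined by Schneider and Stuhler \cite{SS} for the Drinfeld spaces. Orlik \cite{Ol} then treated compactly supported cohomology for all basic isocrystals, quasi-split groups and sufficiently generic $\ell$. Colmez, Dospinescu, Hauseux and Nizio{\l} \cite{CDHN} proved that Orlik's formula persists for $\ell=p$, provided $p\neq 2$.

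In both \cite{Ol} and \cite{CDHN} one constructs a filtration on the cohomology with the expected graded pieces, and one splits it by proving that certain $\Ext^1$ groups between generalized Steinberg representations vanish. For $\ell\neq p$ this vanishing is due to Dat \cite{Dat} and Orlik \cite{OExt}. For $\ell=p$ it is the hard part of \cite{CDHN}. It requires Emerton's derived ordinary parts, the computation of the first cohomology group of the Steinberg representation, and a case-by-case study of the groups of relative rank~$2$.

The aim of this paper is to prove the theorem of \cite{CDHN}, for all $p$, without computing any $\Ext$ group. We also shorten the construction of the filtration, so that the whole proof can be given here.

\subsection{Notation}\label{notation}
Let $C$ be the completion of $\overline{\Q}_p$ and let $\breve{\Q}_p\subset C$ be the completed maximal unramified extension of $\Q_p$. We fix a quasi-split connected reductive group $G$ over $\Q_p$, a basic and $s$-decent element $b\in G(\breve{\Q}_p)$, and a geometric conjugacy class $\{\mu\}$ of cocharacters of $G$, with reflex field $E$. Put
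\[
E_s=E\Q_{p^s},\qquad \sg=\Gal(\overline{\Q}_p/E_s).
\]
Let $\sff$ be the flag variety of $(G,\{\mu\})$ over $E_s$; we denote a variety and its adic space by the same letter. The period domain $\sff^{\wa}\subset\sff$ is the partially proper open subspace formed by the points at which the filtration is weakly admissible for $b$ (see \cite[Ch.~1]{RZ}, \cite[Ch.~IX]{DOR}). We assume that $\sff^{\wa}\neq\emptyset$. By a theorem of Fontaine and Rapoport \cite{FR}, \cite[Th.~9.5.10]{DOR}, this says exactly that $[b]$ is acceptable for $\{\mu\}$, i.e., that $(G,[b],\{\mu\})$ is a \emph{local Shtuka datum}. It holds in particular if $[b]\in B(G,\mu)$.

Since $b$ is basic, its Newton cocharacter $\nu$ is central and the automorphism group $J$ of the associated isocrystal is an inner form of $G$. Since $b$ is $s$-decent, $J_{E_s}=G_{E_s}$. The group $J(\Q_p)\times\sg$ acts on $\sff_C$ and preserves $\sff^{\wa}_C$.

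Let $S$ be a maximal split torus of $J_{\rm der}$, let $P_0\supset S$ be a minimal parabolic subgroup of $J$, and let $\Delta\subset X^*(S)$ be the set of simple roots. We write $(\omega_\alpha)_{\alpha\in\Delta}$ for the basis of $X_*(S)_{\Q}$ dual to $\Delta$, and $P(\lambda)$ for the parabolic subgroup attached to a cocharacter $\lambda$. For $I\subset\Delta$ and a commutative ring $\Lambda$, put
\[
P_I=\bigcap_{\alpha\notin I}P(\omega_\alpha),\qquad X_I=J(\Q_p)/P_I(\Q_p),\qquad i_I(\Lambda)=\LC(X_I,\Lambda),
\]
where $\LC$ stands for locally constant functions. Thus $P_\emptyset=P_0$, $P_\Delta=J$, and $X_I$ is profinite. The smooth and the continuous generalized Steinberg representations are
\[
v_I(\Lambda)=i_I(\Lambda)\Big/\sum_{I'\supsetneq I}i_{I'}(\Lambda),\qquad v_I^{\rm cont}(\Z_p)=\varprojlim_n v_I(\Z/p^n).
\]

As $J_{E_s}$ is quasi-split, it has a maximal torus $T$ and a Borel subgroup $B$, defined over $E_s$, with $S\subset T\subset B\subset P_0$. We take for $\mu\in X_*(T)$ the dominant element of $\{\mu\}$, so that $\sff=G_{E_s}/P(\mu)$. Let $W$ be the absolute Weyl group and let $W^\mu$ be the set of shortest representatives of $W/{\rm Stab}(\mu)$. Fix an invariant inner product $(-,-)$ on $G$, that is, a system of inner products on the rational cocharacter groups of the maximal tori which is preserved by conjugation and by the Galois action. For $w\in W$, set
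\[
I_w=\{\alpha\in\Delta\mid (w\mu-\nu,\omega_\alpha)\leq 0\}.
\]
The group $\sg$ permutes $W^\mu$. The set $I_w$ and the length of $w$ depend only on the orbit $[w]$; we denote them by $I_{[w]}$ and $l_{[w]}$, and we put
\[
n_{[w]}=2l_{[w]}+|\Delta\setminus I_{[w]}|.
\]
Finally, for $\Lambda=\Z/p^n$ or $\Z_p$, let $\rho_{[w]}(\Lambda)$ be the $\sg$-module of maps from $[w]$ to the Tate twist $\Lambda(-l_{[w]})$.

\subsection{The main result}
Following \cite{CDHN}, we define compactly supported cohomology with $\Z_p$-coefficients as the cohomology of ${\rm R}\varprojlim_n{\rm R}\Gamma_{\eet,c}(-,\Z/p^n)$.

\begin{theorem}\label{main}
Let $p$ be any prime and let $(G,[b],\{\mu\})$ be a local Shtuka datum over $\Q_p$, with $G$ quasi-split and $b$ basic and $s$-decent. There are isomorphisms of graded $J(\Q_p)\times\sg$-modules
\begin{align*}
H^*_{\eet,c}(\sff^{\wa}_C,\Z/p^n)&\simeq\bigoplus_{[w]\in W^\mu/\sg}v_{I_{[w]}}(\Z/p^n)\otimes\rho_{[w]}(\Z/p^n)[-n_{[w]}],\qquad n\geq 1,\\
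H^*_{\eet,c}(\sff^{\wa}_C,\Z_p)&\simeq\bigoplus_{[w]\in W^\mu/\sg}v^{\rm cont}_{I_{[w]}}(\Z_p)\otimes\rho_{[w]}(\Z_p)[-n_{[w]}].
\end{align*}
The isomorphisms of the first line are compatible as $n$ varies, and the second is their limit.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item For $p\neq2$ this is \cite[Th.~1.2]{CDHN}. For $p=2$ it is proved there for general linear groups and stated as an expectation in general.
\item Pignon-Ywanne \cite{PY} has established Poincar\'e duality with $\F_p$-coefficients for $\sff^{\wa}_C$ and deduced a formula for $H^*_{\eet}(\sff^{\wa}_C,\F_p)$. The restriction on $p$ in that formula is inherited from \cite{CDHN}, so Theorem \ref{main} removes it.
\end{enumerate}
\end{remark}

\subsection{The proof of the main result}

\subsubsection{The geometric part}
We keep Orlik's basic idea \cite{Of,Ol}. The complement of $\sff^{\wa}$ is covered by the $J(\Q_p)$-translates of finitely many Schubert varieties, and this covering gives a complex of sheaves on $\sff_C$, the \emph{fundamental complex}, which resolves the extension by zero of the constant sheaf on $\sff^{\wa}_C$.

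Two exactness statements are needed to exploit it. The first concerns its stalks. Orlik, following an idea of Totaro, deduces it from the contractibility of a subcomplex of the spherical building, which comes from convexity results in geometric invariant theory. The second is the exactness of the standard resolution of $v_I$, which \cite{CDHN} deduces from the multiplicity one theorem of Grosse-Kl\"onne, Herzig and Ly \cite{GK,Her,Ly}. We get both at once by filtering by Bruhat cells (Proposition \ref{filtration}). For the stalks, all that is left to check is the sign of one scalar product (Lemma \ref{sign}).

This way of filtering a building goes back to the Solomon--Tits theorem; see Bj\"orner \cite{Bj}, and Borel--Serre \cite{BS} for locally constant cochains. The sign argument is in the spirit of Langlands' combinatorial lemma.

\subsubsection{The group-theoretic part}
The geometric part gives a filtration on $H=H^m_{\eet,c}(\sff^{\wa}_C,\Z_p)$. Distinct graded pieces involve distinct Tate twists, and also distinct generalized Steinberg representations. The point is to use these two facts together, and to use them over $\Z_p$.

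Suppose that there are only two pieces, $0\to M'\to H\to M\to0$. A suitable $\gamma\in\sg$ acts on $M'$ and $M$ by scalars $a'\neq a$. Then $\gamma-a'$ defines a $J(\Q_p)$-equivariant map $M\to H$ lifting multiplication by $c=a-a'$. In general $c$ is not a unit. However, modulo $c$ our map goes from $M/c$ to $M'/c$, and there is no nonzero equivariant map between these two modules. So the map is divisible by $c$, and the sequence splits. The torsion case follows by reduction modulo $p^n$. This reverses the order of \cite{CDHN}, where the $p$-adic case is deduced from the torsion case.

Tate twists were used by Orlik to split the cohomology with $\Q_\ell$-coefficients over finite fields \cite{Of}, and in \cite{Ol,CDHN} to prove the degeneration of a spectral sequence. That denominators are accounted for by congruences is the familiar principle behind congruence modules. The vanishing of $\Hom$ that we need follows from \cite{GK,Her,Ly}, but it is much easier than the irreducibility theorem proved there, and we give a direct proof.

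\medskip
Apart from the definitions recalled above, we take for granted the structure theory of reductive groups, Totaro's criterion for weak admissibility (Theorem \ref{totaro}), and the foundations of \'etale cohomology. No result of \cite{CDHN} is used.

\section{Morphisms between generalized Steinberg representations}\label{steinberg}

This section involves only the group $J$. Within it, algebraic groups over $\Q_p$ are identified with their groups of $\Q_p$-points, and $\LCc$ denotes locally constant functions with compact support.

\subsection{Notation}\label{bruhat}
Let $W_J$ be the relative Weyl group of $J$, let $\Phi^+$ be the set of positive relative roots, and let $U$ and $\overline U$ be the unipotent radicals of $P_0$ and of its opposite. For $u\in W_J$, put
\[
O_u=P_0uP_0/P_0\subset X_\emptyset,\qquad U_u=U\cap u\overline Uu^{-1},\qquad \Delta_u=\{\alpha\in\Delta\mid u\alpha\in\Phi^+\}.
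\]
We use the following standard properties of the Bruhat decomposition \cite{BT1,BT2}.
\begin{enumerate}
\item The cells $O_u$ form a partition of $X_\emptyset$, and the boundary of $O_u$ is a union of cells $O_{u'}$ with $u'$ shorter than $u$.
\item The map $n\mapsto nuP_0$ is a homeomorphism $U_u\to O_u$. The roots of $S$ in $U_u$ form the set $\Phi_u=\{a\in\Phi^+\mid u^{-1}a\notin\Phi^+\}$, and this set determines $u$.
\item Let $W_{J,I}$ be the subgroup generated by the reflections in $I\subset\Delta$. The images of $O_u$ and $O_{u'}$ in $X_I$ are equal if $uW_{J,I}=u'W_{J,I}$, and disjoint otherwise. Each coset has a unique shortest element $u$, characterized by $I\subset\Delta_u$, and for this $u$ the cell $O_u$ maps homeomorphically onto its image.
\end{enumerate}

\subsection{The Bruhat filtration}\label{complexes}
Let $A=(A^\alpha)_{\alpha\in\Delta}$ be a family of closed subsets $A^\alpha\subset X_{\Delta\setminus\{\alpha\}}$. For $I\subset\Delta$, let $A_I\subset X_I$ be the closed set of points which map into $A^\alpha$ for all $\alpha\notin I$. In particular $A_\Delta=X_\Delta$ is a point. For $c\in X_\emptyset$, put
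\[
I_A(c)=\{\alpha\in\Delta\mid c\text{ does not map into }A^\alpha\},
\]
so that $c$ maps into $A_I$ if and only if $I_A(c)\subset I$.

Choose a total order on $\Delta$. For a commutative ring $\Lambda$, define a complex $\scc(A,\Lambda)$ by
\[
\scc^i(A,\Lambda)=\bigoplus_{|\Delta\setminus I|=i}\LC(A_I,\Lambda).
\]
Its differential is the sum of the pullbacks along the projections $A_{I\setminus\{\alpha\}}\to A_I$, $\alpha\in I$, taken with the signs $(-1)^{|\{\beta\in\Delta\setminus I\,\mid\,\beta<\alpha\}|}$.

\begin{proposition}\label{filtration}
The complex $\scc(A,\Lambda)$ has a finite filtration by subcomplexes whose graded pieces are complexes $\scc_u$, $u\in W_J$, with
\[
\scc_u^i=\bigoplus_{I\subset\Delta_u,\ |\Delta\setminus I|=i}\LCc\big(\{c\in O_u\mid I_A(c)\subset I\},\Lambda\big).
\]
If $I_A(c)\neq\Delta_u$ for all $c\in O_u$, then $\scc_u$ is acyclic.
\end{proposition}

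\begin{proof}
List the elements $u_1,u_2,\dots$ of $W_J$ by nondecreasing length. The set $O_{u_1}\cup\dots\cup O_{u_k}$ is compact, so its image $D_{k,I}$ in $X_I$ is closed. The functions vanishing on the sets $A_I\cap D_{k,I}$ form a subcomplex $\Fil^k$. By property (3) of Section \ref{bruhat}, $D_{k,I}\setminus D_{k-1,I}$ is a homeomorphic image of $O_{u_k}$ if $I\subset\Delta_{u_k}$, and is empty otherwise. Now, if $Z'$ is closed in a profinite set $Z$, the sequence
\[
0\to\LCc(Z\setminus Z',\Lambda)\to\LC(Z,\Lambda)\to\LC(Z',\Lambda)\to0
\]
is exact. Hence $\Fil^{k-1}/\Fil^k=\scc_{u_k}$, with differential given by signed restriction maps.

Thus $\scc_u$ is the complex of compactly supported sections of a complex of sheaves on $O_u$, whose terms are sums of constant sheaves on closed subsets. Taking compactly supported sections is exact on a locally profinite space, so it suffices to check acyclicity on stalks. The stalk at $c$ is
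\[
\bigoplus_{I_A(c)\subset I\subset\Delta_u}\Lambda .
\]
It is zero unless $I_A(c)\subset\Delta_u$. If $I_A(c)\subsetneq\Delta_u$, pick $\alpha\in\Delta_u\setminus I_A(c)$. The components $I\mapsto I\setminus\{\alpha\}$ of the differential map the terms with $\alpha\in I$ isomorphically onto those with $\alpha\notin I$. So the stalk is, up to a shift, the cone of an isomorphism.
\end{proof}

\begin{corollary}\label{resolution}
Let $I\subset\Delta$. The complex
\[
\scc(I,\Lambda):\qquad i_\Delta(\Lambda)\to\bigoplus_{I'\supset I,\ |\Delta\setminus I'|=1}i_{I'}(\Lambda)\to\cdots\to\bigoplus_{I'\supset I,\ |I'\setminus I|=1}i_{I'}(\Lambda)\to i_I(\Lambda),
\]
starting in degree $0$, has cohomology only in degree $|\Delta\setminus I|$, equal to $v_I(\Lambda)$. Moreover, $v_I(\Lambda)$ has a finite $P_0$-stable filtration whose graded pieces are the $\LCc(O_u,\Lambda)$ with $\Delta_u=I$. In particular $v_I(\Z)$ is torsion-free.
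\end{corollary}

\begin{proof}
Take $A^\alpha=\emptyset$ for $\alpha\in I$ and $A^\alpha=X_{\Delta\setminus\{\alpha\}}$ for $\alpha\notin I$. Then $\scc(A,\Lambda)=\scc(I,\Lambda)$, the filtration above is $P_0$-stable, and $I_A(c)=I$ for all $c$. So $\scc_u$ is acyclic unless $\Delta_u=I$, in which case it is $\LCc(O_u,\Lambda)$ placed in degree $|\Delta\setminus I|$. The cokernel of the last differential is $v_I(\Lambda)$ by definition, and the long exact cohomology sequences give the result.
\end{proof}

\subsection{A vanishing result}
The representations $\LCc(O_u,\F_p)$ of $P_0$ were studied by Vign\'eras \cite{Vig}. The next proof uses two standard devices of that subject: contraction by an element of the torus, and the absence of a Haar measure modulo $p$.

\begin{proposition}\label{hom}
If $I\neq I'$ and $n\geq1$, then $\Hom_J(v_I(\Z/p^n),v_{I'}(\Z/p^n))=0$.
\end{proposition}

\begin{proof}
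By Corollary \ref{resolution}, the $P_0$-module $v_I(\Z/p^n)$ is a finite successive extension of modules $\LCc(O_u,\F_p)$ with $\Delta_u=I$. So it suffices to show that, for $u\neq u'$, every $P_0$-equivariant map
\[
\phi:\LCc(O_u,\F_p)\to\LCc(O_{u'},\F_p)
\]
is zero. Since $\Phi_u\neq\Phi_{u'}$, there are two cases.

Suppose first that there is a root $a\in\Phi_u\setminus\Phi_{u'}$. Exponentiating a line in the root space of $a$ gives a closed subgroup $N\simeq\Q_p$ of $U_u$ which fixes the point $u'P_0$. The linear form $f\mapsto\phi(f)(u'P_0)$ is therefore $N$-invariant. The projection $U_u\to N\backslash U_u$ has a continuous section, so $O_u\simeq N\times(N\backslash U_u)$ as an $N$-space. The space $\LCc(O_u,\F_p)$ is spanned by the characteristic functions of products of a ball in $N$ and a compact open subset of $N\backslash U_u$. Each of these is the sum of $p$ translates under $N$ of another one. Hence the linear form vanishes, and $\phi=0$ because $P_0$ is transitive on $O_{u'}$.

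Suppose now that $\Phi_u\subsetneq\Phi_{u'}$, so that $U_u$ is a subgroup of $U_{u'}$ of smaller dimension. Identify $O_u$ with $U_u$ and $O_{u'}$ with $U_{u'}$. On both, $U_u$ acts by left translation and $S$ by conjugation. Let $f$ be the characteristic function of a compact open subgroup $U_0$ of $U_u$, and let $\Sigma\subset U_{u'}$ be the support of $\phi(f)$, a compact open set. Choose $z\in S$ with $|\alpha(z)|<1$ for all $\alpha\in\Delta$. For large $k$, the group $z^kU_0z^{-k}$ is an open subgroup of $U_0$, so $f$ is a finite sum of $U_0$-translates of $z^kf$. Applying $\phi$ gives
\[
\Sigma\subset U_0\cdot z^k\Sigma z^{-k}.
\]
Every neighborhood of $1$ contains $z^k\Sigma z^{-k}$ for large $k$, whence $\Sigma\subset U_0$. But $U_0$ has empty interior in $U_{u'}$, so $\phi(f)=0$. The $U_u$-translates of such functions $f$ span $\LCc(O_u,\F_p)$, so $\phi=0$.
\end{proof}

\subsection{A splitting criterion}
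The following lemma takes the place of the computation of $\Ext^1$.

\begin{lemma}\label{split}
Let $H=F^0\supset F^1\supset\dots\supset F^{d+1}=0$ be a filtered $\Z_p[J]$-module, and put $M_i=F^i/F^{i+1}$. Assume that:
\begin{enumerate}
\item each $M_i$ is torsion-free and $p$-adically separated;
\item $\Hom_J(M_i/p^n,M_j/p^n)=0$ for all $i<j$ and all $n$;
\item some endomorphism $\gamma$ of the filtered $\Z_p[J]$-module $H$ acts on the nonzero $M_i$ by pairwise distinct scalars $a_i\in\Z_p$.
\end{enumerate}
Then each projection $F^i\to M_i$ has a unique $\Z_p[J]$-linear section.
\end{lemma}

\begin{proof}
By (1) and (2), $\Hom_J(M_i,M_j)=0$ for $i<j$. Hence $\Hom_J(M_i,F^{i+1})=0$, which gives uniqueness. By (1), the sequences $0\to F^{j+1}\to F^j\to M_j\to0$ stay exact modulo $p^n$, so (2) also gives
\begin{equation}\label{homFil}
\Hom_J(M_i/p^n,F^{i+1}/p^n)=0\qquad\text{for all }n\geq0.
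\end{equation}

For existence we may assume $M_i\neq0$. Put $Q(t)=\prod(t-a_j)$, the product being over the $j>i$ with $M_j\neq0$. Then $Q(\gamma)$ kills $F^{i+1}$, so it induces a $\Z_p[J]$-linear map $\sigma:M_i\to F^i$. The composite of $\sigma$ with the projection to $M_i$ is multiplication by $c=Q(a_i)\neq0$. Write $c\Z_p=p^n\Z_p$. The reduction of $\sigma$ modulo $p^n$ takes values in the kernel $F^{i+1}/p^n$ of $F^i/p^n\to M_i/p^n$, so it vanishes by \eqref{homFil}. Thus $\sigma(M_i)\subset cF^i$. Since $F^i$ and $M_i$ are torsion-free, $c^{-1}\sigma$ is well defined and is a $\Z_p[J]$-linear section.
\end{proof}

\section{The geometry of the unstable locus}\label{geometry}

We describe here the complement of $\sff^{\wa}$. Except for Lemma \ref{sign}, the results are due to Totaro \cite{Tot} and Orlik \cite{Of,Ol}. We quote Totaro's theorem and prove the rest.

\subsection{Schubert varieties and the Hilbert--Mumford criterion}
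The variety $\sff_C$ is the disjoint union of the cells $BwP(\mu)/P(\mu)$, $w\in W^\mu$, and the cell of $w$ is an affine space of dimension $l_{[w]}$. For $I\subset\Delta$ and $\alpha\in\Delta$, put
\[
Y_I=\bigcup_{I_w\subset I}BwP(\mu)/P(\mu)\subset\sff_C,\qquad Y^\alpha=Y_{\Delta\setminus\{\alpha\}}.
\]
So $Y^\alpha$ is the union of the cells with $(w\mu-\nu,\omega_\alpha)>0$. We have $Y_\Delta=\sff_C$ and $Y_I=\bigcap_{\alpha\notin I}Y^\alpha$.

\begin{lemma}\label{stable}
The set $Y_I$ is Zariski closed, and it is stable under $\sg$ and under the algebraic group $P_I$.
\end{lemma}

\begin{proof}
It suffices to treat $Y^\alpha$. If $w'\leq w$ in the Bruhat order, then $w'\mu-w\mu$ is a sum of positive coroots, because $\mu$ is dominant. As $\omega_\alpha$ is dominant, $(w'\mu-w\mu,\omega_\alpha)\geq0$. Hence $Y^\alpha$ is closed. It is $\sg$-stable because $I_w$ depends only on $[w]$. Finally, $P(\omega_\alpha)wP(\mu)$ is the union of the $Bw_1wP(\mu)$ with $w_1\in W$ fixing $\omega_\alpha$, and $(w_1w\mu,\omega_\alpha)=(w\mu,\omega_\alpha)$ for such $w_1$.
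\end{proof}

Let $K$ be a complete algebraically closed extension of $C$, let $x\in\sff(K)$, and let $\lambda$ be a cocharacter of $G_K$. Choose $g\in G(K)$ such that $g^{-1}\lambda g$ is a dominant element of $X_*(T)$, and let $w$ index the cell containing $g^{-1}x$. The number
\[
m(x,\lambda)=(w\mu-\nu,\,g^{-1}\lambda g)
\]
does not depend on $g$. It is the opposite of the Hilbert--Mumford slope, for the linearization defined by $\mu$, $\nu$ and the inner product (see \cite[Lemma~2.2]{Ol} and the proof of \cite[Prop.~4.1]{Of}).

\begin{theorem}[Totaro {\cite[Th.~3]{Tot}}, {\cite[Th.~9.7.3]{DOR}}]\label{totaro}
A point $x\in\sff(K)$ is weakly admissible if and only if $m(x,\lambda)\leq0$ for every cocharacter $\lambda$ of $J$ defined over $\Q_p$.
\end{theorem}

A point of the adic space $\sff_C$ defines a point of $\sff(K)$, with $K$ a completed algebraic closure of its residue field. Whether it lies in $\sff^{\wa}_C$, or in a given subvariety, can be read off from this $K$-point, and we use the same letter for both.

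\begin{corollary}\label{complement}
We have $\sff_C\setminus\sff^{\wa}_C=\bigcup_{\alpha\in\Delta}\bigcup_{g\in J(\Q_p)}gY^\alpha$.
\end{corollary}

\begin{proof}
Up to $J(\Q_p)$-conjugacy and positive rational multiples, the cocharacters of $J$ over $\Q_p$ are the $\zeta+\sum_\alpha r_\alpha\omega_\alpha$, with $r_\alpha\in\Q_{\geq0}$ and $\zeta$ central and defined over $\Q_p$. These are dominant. The number $(w\mu-\nu,\zeta)$ does not depend on $w$, and it is zero, by Theorem \ref{totaro} applied to $\pm\zeta$ and to one weakly admissible point. So $x$ fails to be weakly admissible if and only if, for some $g\in J(\Q_p)$ and some $(r_\alpha)$, the cell containing $g^{-1}x$ satisfies $\sum_\alpha r_\alpha(w\mu-\nu,\omega_\alpha)>0$. Such $r_\alpha\geq 0$ exist exactly when $g^{-1}x$ lies in some $Y^\alpha$.
\end{proof}

By Lemma \ref{stable}, the translate $tY_I$ makes sense for $t\in X_I$. For a point $x$ of the adic space $\sff_C$, put
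\[
X_I(x)=\{t\in X_I\mid x\in tY_I\}.
\]

\begin{lemma}\label{closed}
The set $X_I(x)$ is closed in $X_I$. If $D\subset X_I$ is closed, then $DY_I=\bigcup_{t\in D}tY_I$ is closed in the adic space $\sff_C$.
\end{lemma}

\begin{proof}
Since $X_I$ is compact, it is enough to show that $\{(t,x)\mid x\notin tY_I\}$ is open in $X_I\times|\sff_C|$. Embed $\sff_C$ equivariantly in the projective space of a representation of $G_C$, with coordinates $z_0,\dots,z_r$. Suppose $x\notin gY_I$, and choose a homogeneous polynomial $f$, of degree $e$, which vanishes on $gY_I$ but not at $x$. After renumbering the coordinates, $x$ lies for some $k$ in the open set
\[
\Omega=\{\,|z_j|\leq|z_0|\text{ for all }j,\quad |p^kz_0^e|\leq|f|\,\}.
\]
For $h\in J(\Q_p)$ close to $1$, the coefficients of $f\circ h^{-1}-f$ lie in $p^{k+1}\mathscr{O}_C$. Then $f\circ h^{-1}$ has no zero on $\Omega$, so $\Omega$ does not meet $hgY_I$.
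\end{proof}

\subsection{A sign computation}
For $x\in\sff(K)$, put $I(x)=\{\alpha\in\Delta\mid x\notin Y^\alpha\}$. This set equals $I_w$ if $x$ lies in the cell of $w$. By Lemma \ref{stable}, it depends only on the $P_0(K)$-orbit of $x$.

\begin{lemma}\label{sign}
Let $x\in Y^\beta(K)$ for some $\beta\in\Delta$. If $u\in W_J$ and $g\in P_0(\Q_p)uP_0(\Q_p)$, then $I(g^{-1}x)\neq\Delta_u$.
\end{lemma}

\begin{proof}
The centralizer of $S$ is contained in $P_0$ and its maximal tori are conjugate over $K$. So $u$ has a representative $n\in J(K)$ which normalizes both $S$ and $T$, and $g=p_1np_2$ with $p_1,p_2\in P_0(K)$. The point $y=n^{-1}p_1^{-1}x$ lies in $n^{-1}Y^\beta$. If $w$ indexes its cell, then $I(g^{-1}x)=I(y)=I_w$.

The point $wP(\mu)$ equals $\lim_{t\to0}\lambda(t)y$ for any strictly dominant $\lambda\in X_*(T)$. Since $n^{-1}Y^\beta$ is closed and $T$-stable, it follows that $nwP(\mu)\in Y^\beta$. As $\nu$ is central, this means that
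\[
0<(w\mu-\nu,\,u^{-1}\omega_\beta)=\sum_{\alpha\in\Delta}\langle u\alpha,\omega_\beta\rangle\,(w\mu-\nu,\omega_\alpha),
\]
where we have expanded $u^{-1}\omega_\beta$ in the basis $(\omega_\alpha)$. In the term indexed by $\alpha$, the first factor is $\geq0$ if $\alpha\in\Delta_u$ and $\leq0$ otherwise. The second factor is $\leq0$ if $\alpha\in I_w$ and $>0$ otherwise. If we had $I_w=\Delta_u$, every term would be $\leq0$, which is impossible.
\end{proof}

\subsection{The cohomology of Schubert varieties}
For a proper variety over $C$ and any torsion coefficients, algebraic and adic \'etale cohomology agree \cite[Th.~3.7.2]{Hub}. The next lemma is therefore a statement about algebraic varieties in characteristic $0$.

\begin{lemma}\label{schubert}
Let $\Lambda=\Z/p^n$. There are isomorphisms of graded $\sg$-modules, compatible as $n$ varies,
\[
H^*_{\eet}(Y_I,\Lambda)\simeq\bigoplus_{I_{[w]}\subset I}\rho_{[w]}(\Lambda)[-2l_{[w]}],
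\]
under which restriction from $Y_I$ to $Y_{I'}$, $I'\subset I$, is the obvious projection. The group $J(\Q_p)$ acts trivially on $H^*_{\eet}(\sff_C,\Lambda)$.
\end{lemma}

\begin{proof}
Filter $Y_I$ by the closed unions $Y_I^{\leq l}$ of its cells of dimension $\leq l$. The stratum $Y_I^{\leq l}\setminus Y_I^{\leq l-1}$ is a disjoint union of affine spaces of dimension $l$, which $\sg$ permutes as it permutes their indices. The trace map identifies the algebraic compactly supported cohomology of each of them with $\Lambda(-l)[-2l]$. The long exact sequences then show that $Y_I$ has no odd cohomology, and they identify $H^{2l}_{\eet}(Y_I,\Lambda)$ with $H^{2l}_{\eet,c}(Y_I^{\leq l}\setminus Y_I^{\leq l-1},\Lambda)$, naturally in $I$ and $\Lambda$. The last assertion holds because $J(\Q_p)$ acts through the connected algebraic group $G_C$ (cf.\ \cite[Cor.~6.5]{DL}).
\end{proof}

\section{The main result}

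We now prove Theorem \ref{main}. In Sections \ref{fundamental} and \ref{spectral} we write $\Lambda=\Z/p^n$, and all constructions there commute with reduction from $\Z/p^{n+1}$ to $\Z/p^n$.

We use three general facts about \'etale sheaves on the proper adic space $\sff_C$. Exactness can be tested on the stalks at the geometric points $\bar x$, $x\in|\sff_C|$ \cite[2.5.5]{Hub}. Cohomology commutes with filtered colimits \cite[2.3.13]{Hub}. And, if $\jmath:\sff^{\wa}_C\to\sff_C$ is the inclusion, then $H^*_{\eet,c}(\sff^{\wa}_C,\Lambda)=H^*_{\eet}(\sff_C,\jmath_!\Lambda)$ \cite[Ch.~5]{Hub}.

\subsection{The fundamental complex}\label{fundamental}
We construct Orlik's complex as a quotient of a complex of constant sheaves. Let $\underline{i_I}$ be the constant sheaf on $\sff_C$ with value $i_I(\Lambda)$. A section of it over an \'etale $\pi:V\to\sff_C$ is a locally constant family $(f_v)_{v\in|V|}$ of functions on $X_I$. Let $\skk_I$ be the quotient of $\underline{i_I}$ by the subsheaf of those families such that $f_v$ vanishes on $X_I(\pi(v))$ for all $v$.

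If $f\in i_I(\Lambda)$ vanishes on $X_I(x)$, then $x$ lies outside the closed set $\supp(f)Y_I$ (Lemma \ref{closed}), and $f$ is a section of the subsheaf over the complement of that set. Since $X_I(x)$ is closed in $X_I$, we get
\begin{equation}\label{stalk}
(\skk_I)_{\bar x}=\LC(X_I(x),\Lambda).
\end{equation}
For $I'\subset I$, the projection $X_{I'}\to X_I$ sends $X_{I'}(x)$ into $X_I(x)$. So the differential of the complex $\scc(\emptyset,\Lambda)$ of Corollary \ref{resolution} passes to the quotients. We obtain a $J(\Q_p)\times\sg$-equivariant complex of sheaves $\skk$, with
\[
\skk^i=\bigoplus_{|\Delta\setminus I|=i}\skk_I,\qquad \skk^0=\Lambda.
\]

\begin{proposition}\label{acyclic}
The inclusion $\jmath_!\Lambda\to\skk^0$ defines a quasi-isomorphism $\jmath_!\Lambda\to\skk$.
\end{proposition}

\begin{proof}
Fix $x\in|\sff_C|$ and put $A^\alpha=X_{\Delta\setminus\{\alpha\}}(x)$. In the notation of Section \ref{complexes} we have $A_I=X_I(x)$ and $I_A(gP_0)=I(g^{-1}x)$. By \eqref{stalk}, $\skk_{\bar x}=\scc(A,\Lambda)$.

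We now use Corollary \ref{complement}. If $x\in\sff^{\wa}_C$, all the $A^\alpha$ are empty and $\skk_{\bar x}$ is $\Lambda$ in degree $0$. Otherwise, after translating $x$ by an element of $J(\Q_p)$, we may assume that $x\in Y^\beta$ for some $\beta$. Lemma \ref{sign} then says that $I_A(c)\neq\Delta_u$ for all $u\in W_J$ and $c\in O_u$. So $\skk_{\bar x}$ is acyclic by Proposition \ref{filtration}.
\end{proof}

\begin{proposition}\label{terms}
There are $J(\Q_p)\times\sg$-equivariant isomorphisms
\[
H^j_{\eet}(\sff_C,\skk_I)\simeq i_I(\Lambda)\otimes H^j_{\eet}(Y_I,\Lambda),
\]
with $J(\Q_p)$ acting on the first factor and $\sg$ on the second. For $I'\subset I$, the map $\skk_I\to\skk_{I'}$ induces the tensor product of pullback and restriction.
\end{proposition}

\begin{proof}
Write $R=i_I(\Lambda)$ and $H^j=H^j_{\eet}(\sff_C,\Lambda)$. By Lemma \ref{schubert}, for every $t\in X_I$ the restriction map $H^j\to H^j_{\eet}(tY_I,\Lambda)$ is surjective, and its kernel $N$ does not depend on $t$. Since $R$ is a filtered union of finite free $\Lambda$-modules, $H^j_{\eet}(\sff_C,\underline{i_I})=R\otimes H^j$. So the quotient map $\underline{i_I}\to\skk_I$ induces a map
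\[
q:R\otimes H^j\to H^j_{\eet}(\sff_C,\skk_I),
\]
which is equivariant and natural in $I$. It suffices to show that $q$ is surjective with kernel $R\otimes N$.

Pointwise multiplication makes $R$ a ring and $\skk_I$ a sheaf of $R$-modules, and $q$ is $R$-linear. The maximal ideals of $R$ correspond to the points $t\in X_I$. The localization of a module $M$ at $t$ is the filtered colimit $M_t=\varinjlim_D\mathbf{1}_DM$ over the compact open neighborhoods $D$ of $t$, so localization commutes with cohomology. By \eqref{stalk}, the localization $(\skk_I)_t$ is the quotient of the constant sheaf $\Lambda$ with stalks $\Lambda$ on $tY_I$ and $0$ elsewhere. In other words, it is the direct image of the constant sheaf on $tY_I$. Hence $q_t$ is the restriction map $H^j\to H^j_{\eet}(tY_I,\Lambda)$. This is surjective with kernel $N=(R\otimes N)_t$ for every $t$, which proves the claim.
\end{proof}

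\subsection{The spectral sequence}\label{spectral}
Proposition \ref{acyclic} gives a spectral sequence of $J(\Q_p)\times\sg$-modules
\[
E_1^{i,j}=H^j_{\eet}(\sff_C,\skk^i)\Longrightarrow H^{i+j}_{\eet,c}(\sff^{\wa}_C,\Lambda).
\]

\begin{proposition}\label{graded}
This spectral sequence degenerates at $E_2$, and
\[
E_2^{i,j}\simeq\bigoplus_{|\Delta\setminus I_{[w]}|=i,\ 2l_{[w]}=j}v_{I_{[w]}}(\Lambda)\otimes\rho_{[w]}(\Lambda).
\]
\end{proposition}

\begin{proof}
By Proposition \ref{terms} and Lemma \ref{schubert}, the row $E_1^{\bullet,j}$ is the direct sum of the complexes $\scc(I_{[w]},\Lambda)\otimes\rho_{[w]}(\Lambda)$ with $2l_{[w]}=j$. As $\rho_{[w]}(\Lambda)$ is free over $\Lambda$, Corollary \ref{resolution} gives the formula for $E_2$. By Proposition \ref{hom}, there is no nonzero $J(\Q_p)$-equivariant map between terms of $E_2$ in different columns. Hence the differentials $d_2,d_3,\dots$ vanish one after the other.
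\end{proof}

\subsection{End of the proof of Theorem \ref{main}}
Fix a degree $m$. Let $F^\bullet_n$ be the filtration on $H_n=H^m_{\eet,c}(\sff^{\wa}_C,\Z/p^n)$ given by the spectral sequence, and put
\[
L_i=\bigoplus_{n_{[w]}=m,\ |\Delta\setminus I_{[w]}|=i}v_{I_{[w]}}(\Z)\otimes_{\Z}\rho_{[w]}(\Z_p).
\]
This module is torsion-free by Corollary \ref{resolution}. Since $v_I(\Z/p^n)=v_I(\Z)/p^n$, Proposition \ref{graded} gives isomorphisms $F^i_n/F^{i+1}_n\simeq L_i/p^n$, compatible as $n$ varies. By descending induction on $i$, the maps $F^i_{n+1}\to F^i_n$ are surjective. This holds in every degree $m$, so the terms ${\rm R}^1\varprojlim$ vanish, and
\[
H:=H^m_{\eet,c}(\sff^{\wa}_C,\Z_p)=\varprojlim_nH_n .
\]
For the same reason, the filtration $F^i=\varprojlim_nF^i_n$ of $H$ has graded pieces
\[
M_i=\varprojlim_nL_i/p^n=\bigoplus_{n_{[w]}=m,\ |\Delta\setminus I_{[w]}|=i}v^{\rm cont}_{I_{[w]}}(\Z_p)\otimes\rho_{[w]}(\Z_p).
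\]

Let us check the three hypotheses of Lemma \ref{split}.
\begin{enumerate}
\item Being the $p$-adic completion of a torsion-free module, $M_i$ is torsion-free and separated, and $M_i/p^n=L_i/p^n$.
\item For $i\neq j$, the subsets $I_{[w]}$ occurring in $L_i$ and in $L_j$ have different cardinalities, so Proposition~\ref{hom} applies.
\item The cyclotomic character $\chi$ has open image on every open subgroup of $\sg$. So there is a $\gamma\in\sg$ which acts trivially on $W$ and for which $\chi(\gamma)$ has infinite order. It commutes with $J(\Q_p)$. The orbits occurring in $M_i$ all satisfy $2l_{[w]}=m-i$. Hence $\gamma$ acts on a nonzero $M_i$ by $\chi(\gamma)^{-(m-i)/2}$, and these scalars are pairwise distinct.
\end{enumerate}
Therefore each $F^i\to M_i$ has a unique $\Z_p[J(\Q_p)]$-linear section $\sigma_i$. For $\tau\in\sg$, the map $\tau\sigma_i\tau^{-1}$ is another such section, so $\sigma_i$ commutes with $\sg$. The sum of the $\sigma_i$ is thus a $J(\Q_p)\times\sg$-equivariant isomorphism $\bigoplus_iM_i\to H$. This is the second isomorphism of the theorem.

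Finally, $F^i_n$ is killed by $p^n$, so the composite of $\sigma_i$ with $F^i\to F^i_n$ factors through $M_i/p^n=L_i/p^n$. It gives an equivariant section of $F^i_n\to L_i/p^n$. Summing over $i$, we obtain isomorphisms $\bigoplus_iL_i/p^n\to H_n$. They are compatible as $n$ varies, and their limit is the isomorphism above. This proves Theorem \ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{Bj} A.~Bj\"orner, \emph{Some combinatorial and algebraic properties of Coxeter complexes and Tits buildings}, Adv. Math. \textbf{52} (1984), 173--212.

\bibitem{BS} A.~Borel, J.-P.~Serre, \emph{Cohomologie d'immeubles et de groupes $S$-arithm\'etiques}, Topology \textbf{15} (1976), 211--232.

\bibitem{BT1} A.~Borel, J.~Tits, \emph{Groupes r\'eductifs}, Publ. Math. IH\'ES \textbf{27} (1965), 55--151.

\bibitem{BT2} A.~Borel, J.~Tits, \emph{Compl\'ements \`a l'article ``Groupes r\'eductifs''}, Publ. Math. IH\'ES \textbf{41} (1972), 253--276.

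\bibitem{CDHN} P.~Colmez, G.~Dospinescu, J.~Hauseux, W.~Nizio{\l}, \emph{$p$-adic \'etale cohomology of period domains}, Math. Ann. \textbf{381} (2021), 105--180; arXiv:2001.06809.

\bibitem{Dat} J.-F.~Dat, \emph{Espaces sym\'etriques de Drinfeld et correspondance de Langlands locale}, Ann. Sci. \'Ecole Norm. Sup. \textbf{39} (2006), 1--74.

\bibitem{DOR} J.-F.~Dat, S.~Orlik, M.~Rapoport, \emph{Period domains over finite and $p$-adic fields}, Cambridge Tracts in Math. \textbf{183}, Cambridge University Press, 2010.

\bibitem{DL} P.~Deligne, G.~Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. \textbf{103} (1976), 103--161.

\bibitem{FR} J.-M.~Fontaine, M.~Rapoport, \emph{Existence de filtrations admissibles sur des isocristaux}, Bull. Soc. Math. France \textbf{133} (2005), 73--86.

\bibitem{GK} E.~Grosse-Kl\"onne, \emph{On special representations of $p$-adic reductive groups}, Duke Math. J. \textbf{163} (2014), 2179--2216.

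\bibitem{Her} F.~Herzig, \emph{The classification of irreducible admissible mod $p$ representations of a $p$-adic ${\rm GL}_n$}, Invent. Math. \textbf{186} (2011), 373--434.

\bibitem{Hub} R.~Huber, \emph{\'Etale cohomology of rigid analytic varieties and adic spaces}, Aspects of Math. \textbf{E30}, Vieweg, 1996.

\bibitem{Ly} T.~Ly, \emph{Repr\'esentations de Steinberg modulo $p$ pour un groupe r\'eductif sur un corps local}, Pacific J. Math. \textbf{277} (2015), 425--462.

\bibitem{Of} S.~Orlik, \emph{The cohomology of period domains for reductive groups over finite fields}, Ann. Sci. \'Ecole Norm. Sup. \textbf{34} (2001), 63--77.

\bibitem{Ol} S.~Orlik, \emph{The cohomology of period domains for reductive groups over local fields}, Invent. Math. \textbf{162} (2005), 523--549.

\bibitem{OExt} S.~Orlik, \emph{On extensions of generalized Steinberg representations}, J. Algebra \textbf{293} (2005), 611--630.

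\bibitem{PY} G.~Pignon-Ywanne, \emph{Mod $p$ Poincar\'e duality for $p$-adic period domains}, preprint, arXiv:2512.25029.

\bibitem{RZ} M.~Rapoport, Th.~Zink, \emph{Period spaces for $p$-divisible groups}, Ann. of Math. Stud. \textbf{141}, Princeton University Press, 1996.

\bibitem{SS} P.~Schneider, U.~Stuhler, \emph{The cohomology of $p$-adic symmetric spaces}, Invent. Math. \textbf{105} (1991), 47--122.

\bibitem{Tot} B.~Totaro, \emph{Tensor products in $p$-adic Hodge theory}, Duke Math. J. \textbf{83} (1996), 79--104.

\bibitem{Vig} M.-F.~Vign\'eras, \emph{S\'erie principale modulo $p$ de groupes r\'eductifs $p$-adiques}, Geom. Funct. Anal. \textbf{17} (2008), 2090--2112.

\end{thebibliography}

\end{document}
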